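\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}^1}
\newcommand{\R}{\mathscr{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\DdR}{\mathbf{D}_{\mathrm{dR}}}
\newcommand{\Ddif}{\mathbf{D}_{\mathrm{dif}}}
\newcommand{\Nrig}{\mathbf{N}_{\mathrm{rig}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Fil}{\operatorname{Fil}}
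\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title{A short proof of Kato's local $\eps$-conjecture in dimension $2$ outside the critical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rodrigues Jacinto's functional equation for the Iwasawa cohomology of a two-dimensional de Rham representation of the absolute Galois group of $\Qp$. It yields the cases of Kato's local $\eps$-conjecture in dimension $2$ that Nakamura's theorem does not cover. The method is to replace a representation of Hodge--Tate weights $(r,s)$ by representations of weights $(0,r+s)$ with the same Weil--Deligne representation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $p$ be a prime. For a de Rham representation of $\mathscr{G}_{\Qp}$, the Bloch--Kato exponential and the local constants trivialise the determinant of Galois cohomology. Kato's local $\eps$-conjecture \cite{Kato,FK} asks that these trivialisations come from a single one, defined in all $p$-adic families. In dimension $2$, Nakamura \cite{Nak17b} built a candidate from the $p$-adic Langlands correspondence. He showed that it has the required value at trianguline representations and in the \emph{critical range}, where the Hodge--Tate weights satisfy $k_1\le 0<k_2$. Rodrigues Jacinto \cite{RJ} settled the remaining cases by means of a functional equation in Iwasawa cohomology.

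The purpose of this note is to give a simpler proof of that equation and of its application to the conjecture.

\subsection{A local functional equation}

\subsubsection{Notation}
The coefficient field $L$ is a finite extension of $\Qp$, enlarged whenever convenient. Choose compatible primitive roots of unity $\zeta_{p^n}$, and let $\Psi$ be the additive character of $\Qp$ with $\Psi(p^{-n})=\zeta_{p^n}$. Put $L_n=L\otimes_{\Qp}\Qp(\mu_{p^n})$, $L_\infty=\bigcup L_n$ and $\Gamma=\mathrm{Gal}(\Qp(\mu_{p^\infty})/\Qp)$. Let $\sigma_a\in\Gamma$ be the element with cyclotomic character $a\in\Zp^\times$. Galois characters are viewed as characters of $\Qp^\times$, so that the cyclotomic character is $\chi=x|x|$. It has weight $1$. Characters of $\Zp^\times$ are extended by $p\mapsto1$.

Unless we say otherwise, $V$ is a two-dimensional de Rham $L$-representation of $\mathscr{G}_{\Qp}$ which is not trianguline over any extension of $L$. Put $\omega=\det_V\chi^{-1}$, so that the Tate dual is $\check V=V(\omega^{-1})$. Let $\pi$ be the supercuspidal representation of $G=\mathrm{GL}_2(\Qp)$ attached to the Weil--Deligne representation of $V$. We normalise it to have central character $\omega_\pi=\omega x^{1-h}$, where $h$ is the sum of the weights of $V$. Put $\eps(\pi)=\eps(\pi,\frac12,\Psi)\in L_\infty^\times$. We regard the de Rham modules of all twists of $V$ as subspaces of $L_\infty((t))\otimes\DdR(V)$ (\S\ref{ss:phigamma}).

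Through the $p$-adic Langlands correspondence, the matrix $w=\mat0110$ defines a map $\mu\mapsto\check\mu$ from $H^1_{\rm Iw}(\Qp,V)$ to $H^1_{\rm Iw}(\Qp,\check V)$ (\S\ref{ss:iw}).

\subsubsection{The main theorem}
For a character $\eta$ of $\Zp^\times$ of conductor $p^n$, put $G(\eta)=\sum_{a\in(\Z/p^n)^\times}\eta(a)\zeta_{p^n}^a$ and $\eps(\eta^{-1})=p^{-n/2}G(\eta)$. Fix $\Omega\in L_\infty^\times$ with $\sigma_a\Omega=\omega_\pi(a)\Omega$.

\begin{theorem}[{\cite[Th.~0.1]{RJ}}]\label{thm:main}
Suppose that $V$ has Hodge--Tate weights $0$ and $k\ge0$. Let $\mu\in H^1_{\rm Iw}(\Qp,V)$, let $\eta$ have finite order and let $j\ge1$. Define $u,v\in\DdR(V)$ by
\[
\exp^*\Bigl(\int_\Gamma\eta\chi^{-j}\,\check\mu\Bigr)=G(\eta)\,\Omega\, t^{j+k-1}\,u,
\qquad
\exp^{-1}\Bigl(\int_\Gamma\eta^{-1}\chi^{j}\,\mu\Bigr)=G(\eta^{-1})\,t^{-j}\,v .
\]
Then $u=C(V,\eta,j)\,v$, where
\[
C(V,\eta,j)=\Omega^{-1}\frac{(-1)^j}{(j+k-1)!\,(j-1)!}\,\eps(\eta^{-1})^{-2}\,\eps(\pi\otimes\eta^{-1}\otimes|\cdot|^j).
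\]
\end{theorem}

The overall sign depends on the relative normalisation of $\exp$ and $\exp^*$, which is specified in Remark~\ref{rem:sign}.

\subsubsection{Outline of the proof}
After a twist, the theorem concerns a representation $V$ with weights $1\le r\le s$. Let $D$ be its $(\varphi,\Gamma)$-module, $\Delta=\Nrig(D)$ and $h=r+s$. Each line $\LL\subset\DdR(V)$ defines a submodule $D'\subset\Delta$ with weights $(0,h)$ and Hodge filtration $\LL$. This module has the same determinant as $D$. It is therefore \emph{\'etale}, and comes from a Galois representation $V'$ in the critical range.

For $V'$, the functional equation is the classical formula for $w$ in the Kirillov model, applied to a single vector (Proposition~\ref{prop:crit}). The operator $\nabla(\nabla-1)\cdots(\nabla-s+1)$ maps $D'$ to $D$ and commutes with $w$ up to sign (Corollary~\ref{cor:inter}). It carries the equation for $V'$ to the equation for $V$ on the line $\exp(\LL)$. These lines span $H^1(\Qp,V)$.

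The commutation comes from a formula $w_M=w_\Delta\partial^k$, which compares the involutions of $\Delta$ and of a submodule $M$ of weights $(0,k)$. We prove it in three steps (Proposition~\ref{prop:weights}). Antisymmetry shows that the two sides differ by a function on weight space. The Lie algebra shows that this function is constant. One identity between matrices shows that the constant is $1$.

\subsubsection{Earlier work}
The idea of leaving the critical range by changing weights is Rodrigues Jacinto's. His proof uses Colmez's theory \cite{Col19} of the locally analytic representations $\Pi(\Delta,k)$: the extension of $\partial$ to $\Delta\boxtimes\PP$, the twisted actions of $G$, and their locally algebraic vectors. It also has to lift $\psi$-eigenvectors of the non-\'etale module $\Delta$ to $\Pi(\Delta)^*$. None of this is needed below. We use no result proved in \cite{RJ} or \cite{Col19}, only the correspondence for Galois representations and the explicit reciprocity laws.

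The formula $w_M=w_\Delta\partial^k$ is due to Colmez \cite{Col19}, and Ding \cite[Cor.~1.3]{Ding} obtains it from translation functors. We have not found the direct argument of \S\ref{ss:weights} elsewhere. The antisymmetry on which it rests was exploited by Colmez \cite[\S VI.6]{Col10} and underlies Nakamura's construction. Proposition~\ref{prop:crit} is a case of Nakamura's computation \cite[\S3.4]{Nak17b}, which we reprove. Comparing $D$ with $\Nrig(D)$ through products of operators $\nabla-i$ is Berger's form of Perrin-Riou's exponential \cite{Ber03,Nak14}. Ishida and Nakamura \cite{IN} use it to compare de Rham $\eps$-isomorphisms in any rank.

\subsection{The functional equation and Kato's local $\eps$-conjecture}
Comparing $V$ with $V'$ once more gives the following.

\begin{theorem}[\cite{Nak17b,RJ}]\label{thm:eps}
For every two-dimensional de Rham representation $V$, trianguline or not, Nakamura's isomorphism $\eps_L(V)$ equals the de Rham isomorphism $\eps^{\rm dR}_L(V)$.
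\end{theorem}

Together with the compatibilities proved in \cite{Nak17b}, this is Kato's conjecture in dimension $2$, for the coefficient rings treated there.

\section{Notation and preliminaries}

\subsection{$(\varphi,\Gamma)$-modules}\label{ss:phigamma}
All $(\varphi,\Gamma)$-modules are over the Robba ring $\R$ with coefficients in $L$ and variable $T$, and $t=\log(1+T)$. Galois representations correspond to \'etale modules, and $D$ denotes the module of $V$. For a module $M$ and $n\gg0$, let $\iota_n=\varphi^{-n}$ be the localisation map with values in $\Ddif^+(M)$. If $M$ is de Rham, then $\Ddif(M)=L_\infty((t))\otimes\DdR(M)$.

For a character $\delta$ of $\Qp^\times$, write $M(\delta)=M\otimes e_\delta$. We identify $\Ddif(M(\delta))$ with $\Ddif(M)$ by dropping $e_\delta$. The action of $\Gamma$ is then twisted by $\delta$, and $\iota_n(x\otimes e_\delta)=\delta(p)^{-n}\iota_n(x)$.

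Write $\Gamma=\Gamma_{\rm tors}\times\gamma^{\Zp}$. The ring $\R(\Gamma)$ is $L[\Gamma_{\rm tors}]\otimes\R$, with variable $\gamma-1$. It is a product of Robba rings indexed by the characters of $\Gamma_{\rm tors}$. It contains $\nabla=\log\gamma/\log\chi(\gamma)$, and no $\nabla-i$ is a zero divisor. Put
\[
\nabla_k=\nabla(\nabla-1)\cdots(\nabla-k+1).
\]
If $M$ has rank $2$ and is a twist of an \'etale module, then $M^{\psi=0}$ is free of rank $2$ over $\R(\Gamma)$ \cite[\S V.1]{Col10}. The subring $L[\Gamma][(\gamma-1)^{-1}]$ is dense in $\R(\Gamma)$. Hence the linearity, semilinearity and adjunction relations for $\Gamma$ that we meet below extend by continuity to $\R(\Gamma)$.

\subsection{The $p$-adic differential equation}\label{ss:nrig}
We recall some facts from \cite{Ber08}. The module $\Delta=\Nrig(D)\subset D[1/t]$ is de Rham with weights $(0,0)$. It is stable under $\partial=t^{-1}\nabla$, a connection over $(1+T)\frac{d}{dT}$, and
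\begin{equation}\label{eq:comm}
\begin{gathered}
\partial\sigma_a=a\sigma_a\partial,\qquad \partial\varphi=p\varphi\partial,\qquad \partial\nabla=(\nabla+1)\partial,\\
t^k\partial^k=\nabla_k,\qquad \partial^kt^k=(\nabla+1)\cdots(\nabla+k).
\end{gathered}
\end{equation}
For $k\ge0$ and a line $\LL\subset\DdR(V)$, put
\[
\Delta_{k,\LL}=\{z\in\Delta:\ \iota_n z\in L_n[[t]]\otimes\LL+t^kL_n[[t]]\otimes\DdR(V)\ \text{ for } n\gg0\}.
\]
This $(\varphi,\Gamma)$-module contains $t^k\Delta$, has weights $(0,k)$ and has determinant $t^k\det\Delta$. Its $\Fil^0$ is $\LL$ if $k\ge1$, and $\Delta_{0,\LL}=\Delta$. If $V$ has weights $r\le s$, then $D=t^r\Delta_{s-r,\LL_0}$ for some line $\LL_0$.

All these modules become equal after inverting $t$. So they have the same $\Ddif$, the same $\DdR$ and the same Weil--Deligne representation, and none has a submodule of rank one. By Kedlaya's slope theorem \cite{Ked}, each is isoclinic. Thus each becomes \'etale after an unramified twist, and is \'etale as soon as its determinant is.

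\subsection{Iwasawa cohomology and reciprocity laws}\label{ss:rec}
Fontaine's isomorphism identifies $D^{\psi=1}$ with the extension of scalars of $H^1_{\rm Iw}(\Qp,V)$ to the distribution algebra of $\Gamma$ \cite{CC,KPX}. Let $\cl\colon D^{\psi=1}\to H^1(\Qp,V)$ be specialisation at the trivial character. If $z$ corresponds to $\mu$, then $\int_\Gamma\delta\,\mu=\cl(z\otimes e_\delta)$.

Since $V$ is absolutely irreducible, we have $H^2_{\rm Iw}(\Qp,V)=0$, so $\cl$ identifies $H^1(\Qp,V)$ with the $\Gamma$-coinvariants of $D^{\psi=1}$. Also, $1-c\varphi$ is injective on $D$ for every unit $c$. Since $\mathbf D_{\rm cris}(V)=\mathbf D_{\rm cris}(\check V)=0$, the Bloch--Kato sequence reduces to
\begin{equation}\label{eq:BK}
0\to\DdR(V)/\Fil^0\xrightarrow{\ \exp\ }H^1(\Qp,V)\xrightarrow{\ \exp^*\ }\Fil^0\DdR(V)\to0 .
\end{equation}

For a de Rham module $M$ and $z\in M[1/t]^{\psi=1}$, put
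\[
\ell(z)=p^{-n}\,\mathrm{Tr}_{L_n/L}\,[\iota_nz]_0\in\DdR(M)\qquad(n\gg0),
\]
where $[\ ]_0$ is the constant term in $L_n((t))\otimes\DdR(M)$. Thus $\ell(z)$ is $\frac{p-1}p$ times the $\Gamma$-equivariant projection of $\iota_nz$ to $\DdR(M)$. In particular $\ell(\nabla z)=0$. The explicit reciprocity laws (\cite[Th.~IV.2.1]{CC}, \cite[Th.~II.3, II.6]{Ber03}, \cite[Th.~3.10]{Nak14}) are as follows.
\begin{itemize}
\item[(R1)] For $z\in D^{\psi=1}$, we have $\exp^*(\cl z)=\ell(z)$.
\item[(R2)] Let $m\ge1$ be at least as large as the weights of $V$. For $y\in\Delta^{\psi=1}$, we have $\nabla_my\in D^{\psi=1}$ and $\cl(\nabla_my)=(-1)^m(m-1)!\,\exp(\ell(y))$.
\end{itemize}

\begin{remark}\label{rem:sign}
We have normalised $\exp$ so that (R1) and (R2) carry the same signs as the reciprocity laws used in \cite{RJ}. With the explicit cocycles of \cite{Ber03,Nak14}, which \cite{RJ} also recalls, the sign in (R2) is $(-1)^{m-1}$. In other words, our $\exp$ is the negative of theirs. A reader who prefers that normalisation should multiply $C(V,\eta,j)$ by $-1$.
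\end{remark}

\section{The $p$-adic Langlands correspondence and the functional equation}

\subsection{Background on the correspondence}
This subsection collects what we use about $\mathrm{GL}_2(\Qp)$. For $p=2$, the results of \cite{Col10} are completed by \cite{CDP}.

\subsubsection{The involution}
Let $M$ be \'etale and absolutely irreducible of rank $2$, and put $\omega_M=\det_M\chi^{-1}$. Colmez \cite[\S\S II.1, V.2]{Col10} attaches to $M$ a $G$-equivariant sheaf $U\mapsto M\boxtimes U$ on $\PP(\Qp)$, with central character $\omega_M$. One has $M\boxtimes\Zp=M$, on which $\mat{p^na}{b}01$ acts by $(1+T)^b\varphi^n\sigma_a$. Restriction to $\Zp^\times$ is $1-\varphi\psi$, with image $M^{\psi=0}$. So $w$ induces a continuous involution $w_M$ of $M^{\psi=0}$. For unitary $\delta$, the sheaf of $M(\delta)$ is that of $M$ twisted by $\delta\circ\det$, whence
\begin{equation}\label{eq:twist}
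w_{M(\delta)}(x\otimes e_\delta)=\delta(-1)\,w_M(x)\otimes e_\delta .
\end{equation}
We use \eqref{eq:twist} to define the involution on every twist of such a module. The formula then holds for all $\delta$.

Let $e_M$ be a basis of $\det M$ on which $\varphi$ and $\Gamma$ act through $\det_M$. The residue pairing
\[
[x,y]_M=\res_{T=0}\Bigl(\frac{\sigma_{-1}x\wedge y}{e_M}\,\frac{dT}{1+T}\Bigr)
\]
is nondegenerate on $M^{\psi=0}$ and satisfies
\begin{equation}\label{eq:pair}
[\sigma_ax,\sigma_ay]_M=\omega_M(a)[x,y]_M,\qquad [y,x]_M=-\omega_M(-1)[x,y]_M .
\end{equation}

Now take $M=\Delta_{k,\LL}$ with $k\ge0$. Put $A=(1+T)\varphi$, $A'=(1+T)\varphi\sigma_{-1}$ and $N=(1+T)^p$. These operators preserve $M^{\psi=0}$, and the following identities hold there.
\begin{itemize}
\item[(W1)] $w_M\sigma_a=\omega_M(a)\sigma_a^{-1}w_M$, and hence $w_M\nabla=(k-1-\nabla)w_M$.
\item[(W2)] $w_MA=A'w_MNw_M$.
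\item[(W3)] $w_M\,t=-\partial(\nabla-k)\,w_M$.
\item[(W4)] $[w_Mx,w_My]_M=\omega_M(-1)[x,y]_M$.
\end{itemize}
Indeed, none of them is affected when $\varphi$ is multiplied by a constant, so we may assume that $M$ is \'etale. Then (W1) and (W2) come from the matrix identities
\[
w\mat a001=\mat a00a\mat{a^{-1}}001w,\qquad
w\mat p101=\mat01p1=\mat{-p}101\,w\mat1p01w .
\]
Identity (W3) is Dospinescu's formula \cite[Cor.~1.3]{Dos}, and (W4) is the equivariance of the pairing on $M\boxtimes\PP$ \cite[\S\S II.1, V.2]{Col10}.

\subsubsection{The action on Iwasawa cohomology}\label{ss:iw}
Let $\Pi(V)$ be the Banach representation attached to $V$, and put $g=\mat p001$. The space $X=(\Pi(V)^{\rm an})^*\otimes\omega$ is a $G$-stable subspace of $D\boxtimes\PP$. The map $\Res_{\Zp}\colon X^{g=1}\to D^{\psi=1}$ is bijective (\cite[Ch.~V]{Col10}, \cite[Rem.~V.14]{CD}). For $z\in D^{\psi=1}$ with preimage $\tilde z$, put
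\[
z^\sharp=\Res_{\Zp}(w\tilde z),\qquad \check z=z^\sharp\otimes e_{\omega^{-1}} .
\]
Since $gw\tilde z=\omega(p)w\tilde z$, we have $\check z\in D(\omega^{-1})^{\psi=1}$. This defines the map $\mu\mapsto\check\mu$. Restricting to $\Zp^\times$ gives
\begin{equation}\label{eq:sharp}
(1-\omega(p)^{-1}\varphi)\,z^\sharp=w_D(1-\varphi)z,
\end{equation}
and this equation determines $z^\sharp$ in $D$. By (W1) and \eqref{eq:twist}, the map $z\mapsto\check z$ turns $\sigma_a$ into $\sigma_a^{-1}$. It therefore descends to a linear map $x\mapsto\check x$ from $H^1(\Qp,V)$ to $H^1(\Qp,\check V)$.

\subsubsection{The Kirillov model}
Realise $\pi$ on the locally constant, compactly supported functions $\xi\colon\Qp^\times\to L_\infty$ with $\sigma_a(\xi(x))=\xi(ax)$, where $\bigl(\mat ab01\xi\bigr)(x)=\Psi(bx)\xi(ax)$. If $c$ is the conductor exponent of $\pi$, then \cite[Th.~37.3]{BH} gives
\begin{equation}\label{eq:BH}
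w\cdot\mathbf 1_{\Zp^\times}=\eps(\pi)\,\omega_\pi\,\mathbf 1_{p^{-c}\Zp^\times}.
\end{equation}
In particular, $\sigma_a\eps(\pi)=\omega_\pi(a)\eps(\pi)$.

Suppose that $V$ has weights $(0,h)$ with $h\ge1$, and choose $f\in\DdR(V)$ outside $\Fil^0$. On $\Ddif(D)$, put
\[
\langle x,y\rangle=T_L\res_{t=0}\Bigl(\frac{x\wedge\sigma_{-1}y}{e_D}\,dt\Bigr),
\]
where $T_L\colon L_\infty\to L$ is the normalised trace. Then $\langle\sigma_ax,\sigma_ay\rangle=\omega(a)\langle x,y\rangle$. Let $e_1,e_2$ be the standard basis of $L^2$.

\begin{theorem}[Colmez, Emerton]\label{thm:kir}
There is a pairing $[\ ,\ ]\colon X\times(\pi\otimes\Sym^{h-1}L^2)\to L$ such that $[\alpha x,\alpha v]=\omega(\det\alpha)[x,v]$ for $\alpha\in G$, and such that for $n\gg0$
\[
[x,\ \xi\otimes e_1^ie_2^{h-1-i}]=(h-1-i)!\sum_{m\in\Z}\omega(p)^{-m}\bigl\langle\iota_n\Res_{\Zp}(g^{n+m}x),\ \xi(p^m)(p^mt)^if\bigr\rangle .
\]
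\end{theorem}

Up to a scalar, this is the duality between $X$ and the locally algebraic vectors of $\Pi(V)$. For the description of these vectors and of the pairing, see \cite[\S\S VI.2, VI.5, VI.6]{Col10} and \cite[\S4.6]{Dos}. That their smooth factor is $\pi$ is \cite{Eme} and \cite[Th.~1.3]{CDP}.

\subsection{Change of weights}\label{ss:weights}

\begin{lemma}\label{lem:alt}
Let $M=\Delta_{k,\LL}$, and put $B_M(x,y)=[w_Mx,y]_M$ for $x,y\in M^{\psi=0}$.
\begin{enumerate}
\item We have $B_M(x,\lambda x)=0$ for all $\lambda\in\R(\Gamma)$.
\item If $B_M(x,\lambda y)=0$ for all $\lambda\in\R(\Gamma)$, then $x\wedge y=0$ in $\bigwedge^2_{\R(\Gamma)}M^{\psi=0}$.
\item On $\Delta^{\psi=0}$ we have $\partial w_\Delta\partial=w_\Delta$. In particular, $\partial$ is bijective there.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:pair} and (W4), $B_M$ is antisymmetric. By \eqref{eq:pair} and (W1), $B_M(\lambda x,y)=B_M(x,\lambda y)$. This gives (1), and shows that $B_M(x,y)$ is an $L$-linear function of $x\wedge y$.

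For (2), write $x\wedge y=\nu\,x_1\wedge x_2$ in a basis $x_1,x_2$. The hypothesis implies that $B_M(\nu x_1,\cdot)=0$. Since $B_M$ is nondegenerate, $\nu=0$.

For (3), compose (W3) for $k=0$ with $\partial$ on the right. This gives $w_\Delta\nabla=-(\nabla+1)\partial w_\Delta\partial$. By (W1), the left side is $-(\nabla+1)w_\Delta$, and $\nabla+1$ is injective.
\end{proof}

\begin{proposition}\label{prop:weights}
For $M=\Delta_{k,\LL}$, we have $w_M=w_\Delta\partial^k$ on $M^{\psi=0}$.
\end{proposition}

\begin{proof}
Consider $\theta=w_\Delta\partial^kw_M\colon M^{\psi=0}\to\Delta^{\psi=0}$. We must show that $\theta$ is the inclusion. It is $\R(\Gamma)$-linear, by (W1), \eqref{eq:comm} and the equality $\omega_M=\omega_\Delta x^k$. Let $Q$ be the total ring of fractions of $\R(\Gamma)$. Since $\nabla_k\Delta\subset t^k\Delta\subset M$, the two modules have the same tensor product with $Q$. So $\theta$ extends to an endomorphism of a free $Q$-module of rank $2$.

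\smallskip
\emph{Step 1: $\theta$ is a scalar $u\in Q$.}
Take $e_M=t^ke_\Delta$, so that $[x,y]_\Delta=[x,t^ky]_M$ for $x\in M$ and $y\in\Delta$. The operator $\partial$ is self-adjoint for $[\ ,\ ]_\Delta$, by integration by parts and $\partial\sigma_{-1}=-\sigma_{-1}\partial$. Hence, for $x,y\in M^{\psi=0}$,
\[
B_\Delta(\theta x,y)=[\partial^kw_Mx,y]_\Delta=[w_Mx,t^k\partial^ky]_M=B_M(x,\nabla_ky).
\]
By Lemma~\ref{lem:alt}(1), this vanishes for $y\in\R(\Gamma)x$. By Lemma~\ref{lem:alt}(2), we get $\theta x\wedge x=0$ for every $x$. Applying this to two basis vectors and to their sum shows that $\theta$ is a scalar.

\smallskip
\emph{Step 2: $u\in L^\times$.}
We have $\partial^k(\nabla-k)=\nabla\partial^k$. Using (W3) for $M$ and then for $\Delta$, we find
\[
\theta\,t=-w_\Delta\partial^{k+1}(\nabla-k)w_M=-w_\Delta\,\partial\nabla\,\partial^kw_M=t\,\theta .
\]
Multiplication by $t$ is injective, and is semilinear for the automorphism $\tau\colon\sigma_a\mapsto a^{-1}\sigma_a$ of $\R(\Gamma)$. Therefore $\tau(u)=u$.

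A power of $\tau$ preserves each factor of $Q$, and acts on its variable $Y=\gamma-1$ by $1+Y\mapsto q(1+Y)$, where $q\in1+p\Zp$ has infinite order. On this factor, choose a point $Y_0$ near the boundary which is not a pole of $u$. Then $u$ takes the same value at all the points $q^n(1+Y_0)-1$, and these lie on the circle $|Y|=|Y_0|$. A nonzero analytic function has only finitely many zeros on a circle. So $u$ is constant on each factor. Since $\tau$ permutes the factors transitively, $u\in L$. Finally, $u\ne0$ because $\theta$ is injective.

\smallskip
\emph{Step 3: $u=1$.}
Put $W=w_\Delta\partial^k$. We now know that $W=u\,w_M$ on $M^{\psi=0}$. We have $\partial A=A(1+p\partial)$ and $\partial N=N(\partial+p)$. By Lemma~\ref{lem:alt}(3) and (W2) for $\Delta$, it follows that on $\Delta^{\psi=0}$
\[
A'WNW=A'w_\Delta N(\partial+p)^kw_\Delta\partial^k=A'w_\Delta Nw_\Delta(1+p\partial)^k=w_\Delta A(1+p\partial)^k=WA .
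\]
Restricting to $M^{\psi=0}$ gives $u^2A'w_MNw_M=u\,w_MA$. By (W2) for $M$, this forces $u^2=u$.
\end{proof}

\begin{corollary}\label{cor:inter}
Suppose that $V$ has weights $1\le r\le s$, and let $D'=\Delta_{r+s,\LL}$ for any line $\LL$. Then $\nabla_sD'\subset D$, and $w_D\nabla_s=(-1)^s\,\nabla_s\,w_{D'}$ on $(D')^{\psi=0}$.
\end{corollary}

\begin{proof}
Put $k=s-r$ and write $D=t^rM$ with $M=\Delta_{k,\LL_0}$. The operator $\nabla_s=t^r\cdot t^k\partial^s$ maps $\Delta$ into $D$. Since $t^rM\cong M(x^r)$, formula \eqref{eq:twist} and Proposition~\ref{prop:weights} give $w_D\,t^r=(-1)^rt^rw_\Delta\partial^k$ on $M^{\psi=0}$. By \eqref{eq:comm} and (W1),
\[
w_\Delta\partial^kt^k=w_\Delta(\nabla+1)\cdots(\nabla+k)=(-1)^k\nabla_kw_\Delta=(-1)^kt^k\partial^kw_\Delta .
\]
Using also $w_\Delta=\partial^rw_\Delta\partial^r$, we obtain
\[
w_D\nabla_s=(-1)^rt^r\,w_\Delta\partial^kt^k\,\partial^s=(-1)^st^s\partial^kw_\Delta\partial^s=(-1)^s\,t^s\partial^s\,w_\Delta\partial^{r+s}.
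\]
On $(D')^{\psi=0}$, the last expression is $(-1)^s\nabla_sw_{D'}$ by Proposition~\ref{prop:weights}.
\end{proof}

\subsection{The functional equation: the case of weights $0$ and $h\ge1$}

\begin{proposition}\label{prop:crit}
Suppose that $V$ has weights $(0,h)$ with $h\ge1$. For $y\in D^{\psi=1}$,
\[
\ell(\check y)=\frac{\eps(\pi)\,t^{h-1}}{(h-1)!}\;\ell(y).
\]
\end{proposition}

\begin{proof}
Put $E=\eps(\pi)t^{h-1}$. Then $\sigma_aE=\omega(a)E$, so multiplication by $E$ is a $\Gamma$-equivariant isomorphism from $\Ddif(D)$ to $\Ddif(D(\omega^{-1}))$.

Apply Theorem~\ref{thm:kir} to $v=\mathbf 1_{\Zp^\times}\otimes e_2^{h-1}$, for which \eqref{eq:BH} gives $wv=\eps(\pi)\omega_\pi\mathbf 1_{p^{-c}\Zp^\times}\otimes e_1^{h-1}$. Each of the two sums below has a single term. Since $g\tilde y=\tilde y$, $gw\tilde y=\omega(p)w\tilde y$ and $\omega=\omega_\pi x^{h-1}$, we get
\begin{align*}
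[w\tilde y,v]&=(h-1)!\,\langle\omega(p)^n\iota_ny^\sharp,f\rangle=(h-1)!\,\langle\iota_n\check y,f\rangle,\\
[\tilde y,wv]&=\omega(p)^c\,\langle\iota_ny,\ \omega(p)^{-c}Ef\rangle=\omega(-1)\,\langle E\,\iota_ny,f\rangle .
\end{align*}
Now $[w\tilde y,v]=\omega(-1)[\tilde y,wv]$, so $(h-1)!\,\langle\iota_n\check y,f\rangle=\langle E\,\iota_ny,f\rangle$.

The linear form $\langle\cdot,f\rangle$ on $\Ddif(D(\omega^{-1}))$ is $\Gamma$-invariant and kills terms of high degree in $t$. It therefore factors through the projection to $\DdR(\check V)$, and
\[
(h-1)!\,\langle\ell(\check y),f\rangle=\langle E\,\ell(y),f\rangle .
\]
By (R1), both $\ell(\check y)$ and $E\,\ell(y)$ lie on the line $\Fil^0\DdR(\check V)=E\cdot\Fil^0\DdR(V)$. Since $f\notin\Fil^0\DdR(V)$, the form $\langle\cdot,f\rangle$ is injective on this line.
\end{proof}

\subsection{The functional equation: the case of positive weights}

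\begin{theorem}\label{thm:pos}
Suppose that $V$ has weights $1\le r\le s$. For $x\in H^1(\Qp,V)$,
\[
\exp^*(\check x)=\frac{\eps(\pi)\,t^{r+s-1}}{(r-1)!\,(s-1)!}\;\exp^{-1}(x).
\]
\end{theorem}

\begin{proof}
Here $\exp$ is bijective, by \eqref{eq:BK}. Both sides are linear in $x$. So it suffices to prove the formula for one nonzero $x\in\exp(\LL)$, for each line $\LL\subset\DdR(V)$.

Put $h=r+s$ and $D'=\Delta_{h,\LL}$. Since $\det D'=t^h\det\Delta=\det D$, the module $D'$ is \'etale (\S\ref{ss:nrig}). The corresponding representation $V'$ has weights $(0,h)$, and the same $\omega$ and $\pi$ as $V$. By \eqref{eq:BK} and (R1) for $V'$, there is $y\in(D')^{\psi=1}$ such that $\ell(y)$ spans $\LL$. Put $z=\nabla_sy\in D^{\psi=1}$ and $x=\cl z$. By (R2),
\begin{equation}\label{eq:one}
\exp^{-1}(x)=(-1)^s(s-1)!\;\ell(y).
\end{equation}

Apply Corollary~\ref{cor:inter} to $(1-\varphi)y$, and use \eqref{eq:sharp} for $D$ and for $D'$. This gives $z^\sharp=(-1)^s\nabla_sy^\sharp$. As $\omega$ has weight $h-1$, it follows that
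\[
\check z=(-1)^s(\nabla+h-1)(\nabla+h-2)\cdots(\nabla+h-s)\,\check y .
\]
Recall that $\ell\circ\nabla=0$ and $h-s=r$. By (R1) and Proposition~\ref{prop:crit} for $V'$,
\[
\exp^*(\check x)=\ell(\check z)=(-1)^s\frac{(h-1)!}{(r-1)!}\,\ell(\check y)=(-1)^s\,\frac{\eps(\pi)t^{h-1}}{(r-1)!}\,\ell(y).
\]
Comparing with \eqref{eq:one} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta=\eta^{-1}\chi^j$. The representation $V(\delta)$ has weights $(j,j+k)$, and its smooth representation is $\pi\otimes\eta^{-1}\otimes|\cdot|^j$. Let $x=\int_\Gamma\delta\,\mu$. By \eqref{eq:twist} and \eqref{eq:sharp}, we have $\check x=\delta(-1)\int_\Gamma\delta^{-1}\check\mu$. Theorem~\ref{thm:pos} for $V(\delta)$ therefore reads
\[
\eta(-1)(-1)^j\,G(\eta)\,\Omega\,t^{j+k-1}\,u=\frac{\eps(\pi\otimes\eta^{-1}\otimes|\cdot|^j)\,t^{2j+k-1}}{(j-1)!\,(j+k-1)!}\;G(\eta^{-1})\,t^{-j}\,v .
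\]
Since $\eta(-1)G(\eta^{-1})/G(\eta)=p^nG(\eta)^{-2}=\eps(\eta^{-1})^{-2}$, this is the required identity.
\end{proof}

The proof applies to every $\mu\in D^{\psi=1}$, that is, to analytic Iwasawa cohomology as well.

\section{Kato's local $\eps$-conjecture in dimension $2$}

\subsection{The isomorphism $\eps_L^{\rm dR}$}
We refer to \cite[\S2.1]{Nak17b} for the general definitions and for the full statement of the conjecture. When $V$ is not trianguline, $H^0(\Qp,V)$ and $H^2(\Qp,V)$ vanish. A trivialisation of the fundamental line of $V$ is then an isomorphism $\bigwedge^2H^1(\Qp,V)\to Le_D$. The one corresponding to $\eps^{\rm dR}_L(V)$ is
\[
\beta_V^{\rm dR}=\Gamma(V)\,\eps(\mathrm{WD}(V))\,t^{k_1+k_2}\,d_V .
\]
Here $k_1,k_2$ are the weights, $\mathrm{WD}(V)$ is the Weil--Deligne representation, and $d_V\colon\bigwedge^2H^1(\Qp,V)\to\bigwedge^2\DdR(V)$ is the determinant of \eqref{eq:BK}. The remaining factor is $\Gamma(V)=\Gamma^*(k_1)^{-1}\Gamma^*(k_2)^{-1}$, where $\Gamma^*(m)=(m-1)!$ for $m\ge1$ and $\Gamma^*(m)=(-1)^m/(-m)!$ for $m\le0$.

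As in \cite{RJ}, the relative sign of $\exp$ and $\exp^*$ in this definition is the one given by (R1) and (R2). The conjecture requires this sign already in rank one, where the factor $(-1)^m$ in (R2) for $m\ge1$ must continue the factor $(-1)^m$ in $\Gamma^*(m)$ for $m\le0$.

\subsection{Nakamura's isomorphism}
We use the following result \cite[Th.~3.1 and \S3.2]{Nak17b}. In rank at most $2$ there are trivialisations $\eps_A$ that are compatible with base change, exact sequences, change of $(\zeta_{p^n})$ and Tate duality. They satisfy $\eps_L(V)=\eps_L^{\rm dR}(V)$ when $V$ is de Rham and is either trianguline or in the critical range.

For non-trianguline $V$, the isomorphism $\eps_L(V)$ is by construction the specialisation of the Iwasawa pairing composed with $w_D$. It thus corresponds to
\[
\beta_V(x\wedge x')=\pm(\check x\cup x')\,e_D ,
\]
where $\cup$ is the Tate pairing. By the adjunction between $\exp$ and $\exp^*$, for $f\in\DdR(V)$ we have
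\begin{equation}\label{eq:beta}
\beta_V(x\wedge\exp f)=\pm\,t\cdot\exp^*(\check x)\wedge f .
\end{equation}
These signs are fixed by conventions and are the same for all $V$ of a given determinant. We do not need their values.

\subsection{Interpolation}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
By Nakamura's theorem, we may assume that $V$ is not trianguline and that its weights are both $\ge1$ or both $\le0$. Tate duality exchanges these two cases, and $\eps^{\rm dR}_L$ is also compatible with it \cite[\S3C]{Nak17a}. So we may assume that the weights are $1\le r\le s$.

Put $h=r+s$, and let $V'$ be the representation of weights $(0,h)$ from the proof of Theorem~\ref{thm:pos}, for any line $\LL$. It has the same determinant, the same Weil--Deligne representation and the same $\pi$ as $V$.

Let $U$ be $V$ or $V'$, and let $x\in H^1(\Qp,U)$. Put $x^\flat=\exp^{-1}(x)$ if $U=V$, and $x^\flat=\exp^*(x)$ if $U=V'$. In both cases $d_U(x\wedge\exp f)=x^\flat\wedge f$, and the elements $x\wedge\exp f$ span $\bigwedge^2H^1(\Qp,U)$. Theorem~\ref{thm:pos} and Proposition~\ref{prop:crit} now take the same form:
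\[
\exp^*(\check x)=\Gamma(U)\,\eps(\pi)\,t^{h-1}\,x^\flat .
\]
Substituting in \eqref{eq:beta} gives $\beta_U=\pm\,\eps(\pi)\,\eps(\mathrm{WD}(V))^{-1}\,\beta_U^{\rm dR}$, with the same factor for $U=V$ and $U=V'$. This factor is $1$, because $V'$ is in the critical range. Hence $\beta_V=\beta_V^{\rm dR}$.
\end{proof}

\end{document}
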